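\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\aave}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lc}{L^\infty_c}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\CMO}{\operatorname{CMO}}

\swapnumbers\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
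\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Extrapolation of compactness]{Extrapolation of compactness: matrix weights and the exact range of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a linear or multilinear operator that satisfies off-diagonal, limited range estimates for all scalar Muckenhoupt weights and is compact for one of them. We prove that it is compact for all matrix Muckenhoupt weights. We also characterize, by one maximal inequality, the function spaces to which compactness extrapolates from these hypotheses. No relation between the domain spaces and the target space is assumed. For linear operators, no control of the norms by the weight characteristic is needed either. As applications, we obtain the matrix-weighted compactness of commutators of fractional integrals, Bochner--Riesz multipliers and bilinear singular integrals.
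\end{abstract}

\maketitle

\section{Introduction}

A \emph{matrix weight} is a measurable function $W$ on $\R^d$ whose values are invertible complex $n\times n$ matrices. A \emph{scalar weight} is a measurable function $w:\R^d\to(0,\infty)$. We treat weights as multipliers, so that $\Norm{f}{L^p_W}:=\Norm{Wf}{p}$. For a cube $Q$ we write $\ave{f}_{t,Q}:=(|Q|^{-1}\int_Q|f|^t)^{1/t}$, with the essential supremum when $t=\infty$.

Throughout the paper we fix an integer $m\geq1$ and numbers
\[
 r_1,\dots,r_m\in[1,\infty),\qquad s\in(1,\infty],\qquad 0\leq\alpha<\sum_{j=1}^m\frac1{r_j}-\frac1s .
\]

\begin{definition}
Given $\vec p=(p_1,\dots,p_m)$, let
\[
 \frac1q:=\sum_{j=1}^m\frac1{p_j}-\alpha,\qquad
 \frac1{a_0}:=\frac1q-\frac1s,\qquad \frac1{a_j}:=\frac1{r_j}-\frac1{p_j}\quad(1\leq j\leq m).
\]
We call $\vec p$ \emph{admissible} if $r_j\leq p_j\leq\infty$, $0<q<\infty$ and $q\leq s$. It is \emph{interior} if, in addition, $r_j<p_j<\infty$ and $q<s$. For matrix weights $W_j$ of sizes $n_j$, we put $W:=W_1\otimes\dots\otimes W_m$, and write $\vec W\in A_{\vec p}$ if
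\[
 [\vec W]_{\vec p}:=\sup_Q\Big\langle x\mapsto\prod_{j=1}^m\ave{W_j(x)W_j^{-1}}_{a_j,Q}\Big\rangle_{a_0,Q}<\infty .
\]
For scalar weights, $w=w_1\cdots w_m$ and $[\vec w]_{\vec p}=\sup_Q\ave{w}_{a_0,Q}\prod_j\ave{w_j^{-1}}_{a_j,Q}$.
\end{definition}

For $m=1$ and $(r_1,s)=(1,\infty)$, the scalar class is the Muckenhoupt--Wheeden class $A_{p,q}$. For $m=1$ and $\alpha=0$, the scalar condition reads $w^p\in A_{p/r_1}\cap RH_{(s/p)'}$. The definition also covers the multilinear classes of \cite{LOPTT,LMO} and the matrix classes of \cite{Rou,IM,KN}.

Let $\Lc$ denote the bounded functions of compact support, and let $T$ be an $m$-linear operator from $(\Lc)^m$ to the measurable functions. It acts on vector-valued functions by
\[
 T(f_1e_1,\dots,f_me_m)=T(f_1,\dots,f_m)\,e_1\otimes\dots\otimes e_m,\qquad e_j\in\C^{n_j}.
\]
We write $\Norm{T}{\vec p,\vec W}$ for its norm from $\prod_j(\Lc\cap L^{p_j}_{W_j})$ to $L^q_W$. Our hypotheses involve only \emph{scalar} weights:
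\begin{itemize}
\item[(B)] For {\bf some} admissible $\vec p$ and some increasing function $\Phi$, we have $\Norm{T}{\vec p,\vec w}\leq\Phi([\vec w]_{\vec p})$ for {\bf all} $\vec w\in A_{\vec p}$.
\item[(C)] For {\bf some} admissible $\vec p$ and {\bf some} $\vec w\in A_{\vec p}$, the set of all $T\vec f$ with $f_j\in\Lc$ and $\Norm{w_jf_j}{p_j}\leq1$ is precompact in $L^q_w$.
\end{itemize}
The starting point of this paper is the following result of Hyt\"onen and Lappas (see also \cite{HL}).

\begin{theorem}[\cite{HLII}, Theorems 1.6 and 1.7]\label{thm:HL}
Let $m=1$, and let $T$ satisfy {\rm(B)} and {\rm(C)} with a common exponent. Assume either that $\alpha=0$, or that $(r_1,s)=(1,\infty)$ and this exponent is interior. Then $T:L^p_w\to L^q_w$ is compact for every interior $p$ and every scalar weight $w$ of the corresponding class.
\end{theorem}

This has been extended to multilinear operators \cite{COY}, to weighted variable Lebesgue spaces \cite{KL}, and to estimates of the essential norm \cite{Marin}. The most general versions concern function spaces.

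\begin{definition}
A \emph{quasi-Banach function space} is a quasi-Banach space of measurable functions on $\R^d$ that has the ideal and Fatou properties and contains a strictly positive function. For $\delta\in(0,1]$, such a space $Y$ is \emph{$\delta$-convex} if $u\mapsto\Norm{|u|^{1/\delta}}{Y}^\delta$ is a norm. We then define the space $Y^\dagger$ by
\[
 \Norm{g}{Y^\dagger}:=\sup\{\Norm{gu}{\delta}:\Norm{u}{Y}\leq1\}.
\]
For $\delta=1$, $Y$ is a Banach function space and $Y^\dagger$ is its associate space $Y'$.

Given $\delta$, let $1/r_0:=1/\delta-1/s$ and $r:=(r_0,\dots,r_m)$. For $\rho\in(0,\infty)^{m+1}$, let
\[
 \M_\rho(f_0,\vec f):=\sup_Q\one_Q|Q|^\alpha\prod_{j=0}^m\ave{f_j}_{\rho_j,Q}.
\]
Inequalities between tuples, such as $\rho>r$, are meant in every coordinate.
\end{definition}

Bounded functions need not be dense in such spaces. We therefore say that $T$ is bounded, or compact, from $\prod_jX_j$ to $Y$ if $T\vec f:=\lim_NT\vec f^{\,N}$ exists locally in measure for all $f_j\in X_j$ and defines a bounded, or compact, $m$-linear operator. Here $f^N:=f\one_{\{|x|\leq N,\,|f|\leq N\}}$.

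For $m=1$, Lorist and Nieraeth \cite[Theorem C]{LN} extrapolated compactness to Banach function spaces $X$ and $Y$ that have nontrivial convexity and concavity and are rescalings of one space $Z$, with the maximal operator bounded on $Z$ and $Z'$. In the diagonal case, Cao has recently removed the convexity and concavity assumptions, for every $m$. In our notation his result reads as follows.

\begin{theorem}[\cite{Cao}, Theorem 1.3]\label{thm:Cao}
Let $\alpha=0$ and $\delta=1/m$. Let $X_1,\dots,X_m$ be Banach function spaces and $Y$ their pointwise product. If $\M_r:Y^\dagger\times\prod_jX_j\to L^\delta$ is bounded, then every $T$ satisfying {\rm(B)} and {\rm(C)} is compact from $\prod_jX_j$ to $Y$.
\end{theorem}

In both results the target is determined by the domain. Our first theorem allows unrelated spaces and any $\alpha\geq0$, and its condition is also necessary.

\begin{theorem}\label{thm:spaces}
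Let $X_1,\dots,X_m,Y$ be quasi-Banach function spaces, and let $Y$ be $\delta$-convex, where $\delta\in(0,1]$. The following are equivalent:
\begin{enumerate}
\item\label{it:c} Every $T$ satisfying {\rm(B)} and {\rm(C)} is compact from $\prod_jX_j$ to $Y$.
\item\label{it:b} Every $T$ satisfying {\rm(B)} is bounded from $\prod_jX_j$ to $Y$.
\item\label{it:M} $\M_\rho:Y^\dagger\times\prod_jX_j\to L^\delta$ is bounded for some $\rho>r$.
\end{enumerate}
\end{theorem}

Our second theorem passes from scalar hypotheses to matrix weights.

\begin{theorem}\label{thm:matrix}
Let $T$ satisfy {\rm(B)} and {\rm(C)}. Then $T$ extends to a compact operator from $\prod_jL^{p_j}_{W_j}$ to $L^q_W$ for all interior $\vec p$ and {\bf all matrix} weights $\vec W\in A_{\vec p}$, of any sizes.
\end{theorem}

Proofs of extrapolation theorems normally use the function $\Phi$ in (B), although it is often left out of the statements. For linear operators it can indeed be dispensed with.

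\begin{theorem}\label{thm:uniform}
Let $m=1$. If, for some admissible exponent $p$, we have $\Norm{T}{p,w}<\infty$ for each scalar weight with $[w]_p<\infty$, then {\rm(B)} holds at every interior exponent.
\end{theorem}

Here are two concrete cases of Theorem \ref{thm:spaces}. We write $M_{\alpha,t}f:=\sup_Q\one_Q|Q|^\alpha\ave{f}_{t,Q}$, $M_t:=M_{0,t}$ and $M:=M_1$.

\begin{corollary}\label{cor:examples}
Every $T$ satisfying {\rm(B)} and {\rm(C)} is compact from $\prod_jX_j$ to $Y$ in each of the following cases:
\begin{enumerate}
\item $m=1$, $X_1$ and $Y$ are Banach function spaces, and the operators $M_{r_1}:X_1\to X_1$, $M_{s'}:Y'\to Y'$ and $M_{\alpha,1}:X_1\to Y$ are bounded.
\item $\vec p$ is interior, $X_j=L^{p_j}_{w_j}$ and $Y=L^q_u$, where the scalar weights satisfy $\sup_Q\ave{u}_{\lambda a_0,Q}\prod_j\ave{w_j^{-1}}_{\lambda a_j,Q}<\infty$ for some $\lambda>1$.
\end{enumerate}
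\end{corollary}

\begin{remark}
Our proof that \eqref{it:b} implies \eqref{it:M} uses only the norm estimate on $\Lc$. By the extrapolation theorems for boundedness in \cite{Cao,Nie}, condition \eqref{it:M} therefore holds for all spaces in Theorem \ref{thm:Cao}, and for those in \cite[Theorem C]{LN} with $\alpha\geq0$. We do not treat $\alpha<0$ or hypotheses at $q=\infty$, both of which are allowed in \cite{LN}.
\end{remark}

Theorem \ref{thm:HL} is proved by interpolation, using the self-improvement of Muckenhoupt weights. This route meets an obstacle for matrix weights, whose $A_p$ classes are not open in $p$ \cite{Bow}. Matrix-weighted compactness has instead been obtained for particular operators from a Kolmogorov--Riesz theorem; see \cite{LS} for rough commutators. We use no interpolation. We show that (B) implies a domination of $T$ by $\M_\rho$, and that (C) makes the domination constant of the small-scale oscillation and the tail of $T$ tend to zero.

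The closest earlier work on the first step is due to Laukkarinen and Lorist \cite{LL}. They prove that sparse domination of a bilinear form implies convex body domination, a notion going back to \cite{NPTV}. They also point out that weighted inequalities imply sparse bounds away from the endpoints, and give a reference for the limited range. Thus, for $m=1$ and $\alpha=0$, we claim no novelty for the domination of $T$ under (B), or for the boundedness that follows from it. Off-diagonal convex body domination is studied in \cite{CLM}. Our proof uses Lerner's recursion \cite{Lerner} and decoupling by random selectors in the spirit of \cite{BT}. Oscillations with a small exponent appear in the compactness criteria of \cite{COY}, and approximation by dyadic step functions is used in \cite{Marin}.

In Section \ref{sec:main} we state three propositions and deduce Theorems \ref{thm:spaces} and \ref{thm:matrix} from them. These propositions and Theorem \ref{thm:uniform} are proved in Section \ref{sec:props}. Sections \ref{sec:frac}--\ref{sec:bil} contain applications.

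\subsection*{Notation}
Cubes are half-open and parallel to the axes, $\ell(Q)$ is the side length, and distances in $\R^d$ are taken in the maximum norm. The mean of $f$ over $Q$ is $\ave{f}_Q$. For vectors and matrices, $|\cdot|$ is the Euclidean norm and the operator norm. Constants implicit in $\lesssim$ may always depend on $d$, $m$, the sizes $n_j$ and the exponents.

\section{Preliminary results and the proofs of Theorems \ref{thm:spaces} and \ref{thm:matrix}}\label{sec:main}

Let $\delta\in(0,1]$. If $\vec p$ is admissible and $q>\delta$, we put $1/p_0:=1/\delta-1/q$, so that
\[
 \frac1{a_j}=\frac1{r_j}-\frac1{p_j}\quad(0\leq j\leq m),\qquad\sum_{j=0}^m\frac1{p_j}=\alpha+\frac1\delta .
\]
Since $q\geq1/m$, the condition $q>\delta$ is automatic when $\delta<1/m$. If $\vec p$ is interior, $q>\delta$ and $0<t_j<p_j$, then
\begin{equation}\label{eq:frac}
 \Norm{\M_t(F_0,\vec F)}{\delta}\lesssim\prod_{j=0}^m\Norm{F_j}{p_j}.
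\end{equation}
Indeed, write $\alpha=\sum_j\alpha_j$ with $0\leq\alpha_j<1/p_j$. Then use H\"older's inequality and the classical bounds for the fractional maximal operators $M_{\alpha_j,t_j}$ on $L^{p_j}$.

We need $\M_\rho$ for vector-valued functions as well. Let $f_j$ take values in $\C^{n_j}$ for $j\geq1$, and let $f_0$ be a row vector acting on $\C^{n_1}\otimes\dots\otimes\C^{n_m}$. Starting from the scalar function
\[
 f_0(y_0)\big(f_1(y_1)\otimes\dots\otimes f_m(y_m)\big),
\]
apply $\ave{\cdot}_{\rho_j,Q}$ in the variable $y_j$, in the order $j=m,\dots,0$, and call the result $\aave{f_0,\vec f}_{\rho,Q}$. We set
\[
 \M_\rho(f_0,\vec f):=\sup_Q\one_Q|Q|^\alpha\aave{f_0,\vec f}_{\rho,Q}.
\]
This agrees with the earlier definition for scalar functions, and it increases with $\rho$.

Next, let $I:=[0,1)^d$ and $Q_k:=[-2^k,2^k)^d$. Let $\mathcal D_k$ be the partition of $Q_k$ into dyadic cubes $P=x_P+2^{-k}I$. For $h\in I$, define
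\[
 S_ku(x,h):=\begin{cases}u(x)-u(x_P+2^{-k}h),&x\in P\in\mathcal D_k,\\ u(x),&x\notin Q_k.\end{cases}
\]
To treat $T$ and $S_kT$ together, we consider $m$-linear operators $R$ whose values are functions on $\R^d\times I$; the values of $T$ do not depend on $h$. For such a function $u$, let $|u|_*(x):=\Norm{u(x,\cdot)}{L^\delta(I)}$, and let $\Norm{u}{\delta}$ be its quasi-norm in $L^\delta(\R^d\times I)$. We define $\Norm{R}{\vec p,\vec W}$ using $\Norm{|WR\vec f|_*}{q}$ on the target side, where $W=W(x)$. Finally, $D_\rho(R)$ is the least constant in
\[
 \Norm{f_0R\vec f}{\delta}\leq D_\rho(R)\Norm{\M_\rho(f_0,\vec f)}{\delta},\qquad f_0,\dots,f_m\in\Lc .
\]
It also depends on $\delta$ and on the sizes $n_j$.

\begin{proposition}\label{prop:dom}
Let $\delta\in(0,1]$ and $\rho>r$, and let the sizes $n_j$ be arbitrary.
\begin{enumerate}
\item If $T$ satisfies {\rm(B)}, then $D_\rho(T)<\infty$.
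\item If $T$ satisfies {\rm(B)} and {\rm(C)}, and $\delta<1/m$, then $D_\rho(S_kT)\to0$ as $k\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:weights}
Let $\vec p$ be interior, $q>\delta$ and $K\geq1$, and fix the sizes $n_j$. There are $\rho>r$ and $C<\infty$ such that, whenever $[\vec W]_{\vec p}\leq K$,
\[
 \Norm{\M_\rho(f_0,\vec f)}{\delta}\leq C\Norm{f_0W^{-1}}{p_0}\prod_{j=1}^m\Norm{W_jf_j}{p_j},
\]
and $\Norm{R}{\vec p,\vec W}\leq CD_\rho(R)$ for every $R$.
\end{proposition}

\begin{proposition}\label{prop:extremal}
Let all $n_j=1$ and $r<\rho<\tilde\rho$. Let $0\leq f_j\in\Lc$ and $0<A<\Norm{\M_\rho(f_0,\vec f)}{\delta}$. There is an $m$-linear integral operator $T$, with finite-dimensional range and a nonnegative kernel in $\Lc$, such that
\[
 D_{\tilde\rho}(T)\lesssim1,\qquad A\lesssim\Norm{f_0T\vec f}{\delta}.
\]
The constants are independent of $A$ and of the functions $f_j$.
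\end{proposition}

These propositions are proved in Section \ref{sec:props}. The link between $S_k$ and compactness is provided by the next lemma.

\begin{lemma}\label{lem:KR}
A bounded subset $\mathcal K$ of a quasi-Banach function space $Y$ is precompact if $\sup_{u\in\mathcal K}\Norm{|S_ku|_*}{Y}\to0$. A bounded subset $\mathcal K$ of $L^q_W$ is precompact if $\sup_{u\in\mathcal K}\Norm{|WS_ku|_*}{q}\to0$.
\end{lemma}

\begin{proof}
By Rado's centerpoint theorem \cite{Rado}, for every Borel probability measure on $\R^N$ there is a point such that each closed half-space containing it has measure at least $1/(N+1)$. Given $u:\R^d\to\C^n$ and $P\in\mathcal D_k$, let $c_P$ be such a point for the distribution of $u$ on $P$. Put $u_k:=\sum_Pc_P\one_P$.

For a matrix $A$ and a vector $z$, we have $|A(z-\zeta)|\geq|A(z-c_P)|$ on the half-space $\{\zeta:\operatorname{Re}(A(\zeta-c_P),A(z-c_P))\leq0\}$. Taking $A=W(x)$ and $z=u(x)$ gives
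\[
 |W(u-u_k)|\leq(2n+1)^{1/\delta}|WS_ku|_*
\]
on $Q_k$, and this is trivial outside $Q_k$. In the case of $Y$, take $W=1$. Thus $u_k\to u$ uniformly over $u\in\mathcal K$. For each large $k$, the functions $u_k$ form a bounded subset of a finite-dimensional subspace. Hence $\mathcal K$ is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Take $\delta=1/(2m)$. Propositions \ref{prop:dom} and \ref{prop:weights} give $\Norm{T}{\vec p,\vec W}<\infty$ and $\Norm{S_kT}{\vec p,\vec W}\to0$. By Lemma \ref{lem:KR}, $T$ maps the product of the unit balls of $\Lc\cap L^{p_j}_{W_j}$ to a precompact set. These subspaces are dense, since $p_j<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
Here all $n_j=1$. We apply the duality theory of Banach function spaces \cite[\S71]{Zaa} to the norm $\Norm{|u|^{1/\delta}}{Y}^\delta$. It shows that $Y^\dagger$ contains a strictly positive function, and that
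\begin{equation}\label{eq:dual}
 \Norm{u}{Y}=\sup\{\Norm{gu}{\delta}:g\in\Lc,\ \Norm{g}{Y^\dagger}\leq1\}
\end{equation}
for every measurable $u$.

\smallskip
\eqref{it:M}$\Rightarrow$\eqref{it:b}.
Let $0\neq g\in\Lc\cap Y^\dagger$ and $0<u_j\in X_j$. Suppose that $u_i\geq z_N\downarrow0$ a.e.\ for one index $i$. We first claim that
\begin{equation}\label{eq:oc}
 \Norm{\M_\rho(g,u_1,\dots,z_N,\dots,u_m)}{\delta}\to0,
\end{equation}
where $z_N$ replaces $u_i$. Since $\M_\rho(g,\vec u)\in L^\delta$, we have $u_j\in L^{\rho_j}_{\loc}$, and it suffices to prove convergence a.e. Cubes with $|Q|\geq t$ contribute at most $t^{-1/\delta}\Norm{\M_\rho(g,\vec u)}{\delta}$ to the supremum. On a given bounded set, the other cubes contribute at most
\[
 t^\alpha\Norm{g}{\infty}M_{\rho_i}(z_N\one_B)\prod_{j\neq i}M_{\rho_j}(u_j\one_B)
\]
for a large ball $B$. This decreases to zero a.e., by the weak $(1,1)$ inequality. Letting $N\to\infty$ and then $t\to\infty$ proves \eqref{eq:oc}.

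Now let $\phi_{j,N}\in\Lc$ converge a.e.\ to $f_j\in X_j$ and be dominated by an element of $X_j$. By multilinearity, Proposition \ref{prop:dom} and \eqref{eq:oc}, the sequence $gT(\phi_{1,N},\dots,\phi_{m,N})$ is Cauchy in $L^\delta$. For $g$ we may take indicators of sets increasing to $\R^d$, so $T(\phi_{1,N},\dots,\phi_{m,N})$ converges locally in measure. Interlacing two approximating sequences shows that the limit depends only on $\vec f$, and hence is $m$-linear. For the truncations, Fatou's lemma and \eqref{eq:dual} give
\begin{equation}\label{eq:bound}
 \Norm{T\vec f}{Y}\leq D_\rho(T)\|\M_\rho\|\prod_j\Norm{f_j}{X_j},
\end{equation}
where $\|\M_\rho\|$ is the bound in \eqref{it:M}.

\smallskip
\eqref{it:c}$\Rightarrow$\eqref{it:M} and \eqref{it:b}$\Rightarrow$\eqref{it:M}.
Suppose that \eqref{it:M} fails, and choose $r<\rho^k<\tilde\rho^k$ with $\tilde\rho^k\to r$. By monotone convergence, $\M_{\rho^k}$ is already unbounded on nonnegative functions in $\Lc$. After normalization, Proposition \ref{prop:extremal} gives operators $T_k$ and functions $0\leq f_{k,j}\in\Lc$ with
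\[
 D_{\tilde\rho^k}(T_k)\leq2^{-k},\qquad\Norm{f_{k,j}}{X_j}\leq1,\qquad\Norm{T_k\vec f_k}{Y}\geq k .
\]

Let $\rho>r$. Each $D_\rho(T_k)$ is finite: the kernel is in $\Lc$, so one large cube suffices. Moreover, $D_\rho(T_k)\leq2^{-k}$ as soon as $\tilde\rho^k\leq\rho$. Thus $\sum_kD_\rho(T_k)^\delta<\infty$ for every $\rho>r$.

Fix an interior $\vec p$ with $q>1$; one exists because $s>1$. By Proposition \ref{prop:weights}, the series $T:=\sum_kT_k$ converges in $\Norm{\cdot}{\vec p,\vec w}$, with a bound that is uniform over $[\vec w]_{\vec p}\leq K$ for each $K$. Hence $T$ satisfies (B). It satisfies (C) as a norm limit of operators with finite-dimensional range. But $T\vec f_k\geq T_k\vec f_k\geq0$, so $T$ is not bounded from $\prod_jX_j$ to $Y$. Both \eqref{it:c} and \eqref{it:b} fail.

\smallskip
\eqref{it:b}$\Rightarrow$\eqref{it:c}.
Neither statement involves $\delta$, and $Y$ remains $\delta$-convex when $\delta$ is decreased. We may therefore assume that $\delta<1/m$. By the previous step, \eqref{it:M} holds for this $\delta$. Let $T$ satisfy (B) and (C). Arguing as for \eqref{eq:bound}, along a subsequence for which $T\vec f^{\,N}$ converges a.e., we obtain
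\[
 \Norm{|S_kT\vec f|_*}{Y}\leq D_\rho(S_kT)\|\M_\rho\|\prod_j\Norm{f_j}{X_j}.
\]
Proposition \ref{prop:dom} and Lemma \ref{lem:KR} now show that $T$ is compact.
\end{proof}

Below we use the reverse H\"older inequality of Coifman and Fefferman \cite{CF} in the following form. If $v$ is a classical $A_t$ weight with constant at most $K$, then $\ave{v}_{\lambda,Q}\leq C\ave{v}_Q$, where $\lambda>1$ and $C$ depend only on $d$, $t$ and $K$.

\begin{proof}[Proof of Corollary \ref{cor:examples}]
We verify condition \eqref{it:M} of Theorem \ref{thm:spaces}.

(1) Take $\delta=1$, so that $r_0=s'$. For $f\in X_1$, the Rubio de Francia majorant
\[
 F:=\sum_{k\geq0}(2\Norm{M_{r_1}}{X_1\to X_1})^{-k}M_{r_1}^k|f|
\]
satisfies $|f|\leq F$ and $\Norm{F}{X_1}\leq2\Norm{f}{X_1}$, and $F^{r_1}\in A_1$ with a constant independent of $f$. Hence $\ave{f}_{\rho_1,Q}\lesssim\ave{F}_{r_1,Q}\lesssim\ave{F}_Q$ for a fixed $\rho_1>r_1$. Likewise, $g\in Y'$ has a majorant $G$ of comparable norm with $M_{\rho_0}g\lesssim G$, for a fixed $\rho_0>s'$. Thus $\M_\rho(g,f)\lesssim G\,M_{\alpha,1}F$, and we integrate.

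(2) Take $\delta=1/(2m)$, so that $Y^\dagger=L^{p_0}_{1/u}$. For $\rho>r$ close to $r$, the numbers given by $1/t_j:=1/\rho_j-1/(\lambda a_j)$ satisfy $0<t_j<p_j$. H\"older's inequality gives $\M_\rho(f_0,\vec f)\lesssim\M_t(f_0/u,w_1f_1,\dots,w_mf_m)$, and \eqref{eq:frac} applies.
\end{proof}

\section{The proofs of Propositions \ref{prop:dom}--\ref{prop:extremal} and Theorem \ref{thm:uniform}}\label{sec:props}

We rely on two further classical facts. The first is the estimate of Coifman and Rochberg \cite{CR}. For $0\leq H\in L^1_{\loc}$ and a cube $J$, let $H_J:=\sup_{J'\supset J}\ave{H}_{J'}$, with the supremum over cubes. Then
\begin{equation}\label{eq:CR}
 H_J\leq MH\ \text{ on }J,\qquad\ave{MH}_{\theta,J}\lesssim H_J\quad(0<\theta<1).
\end{equation}
(Apply Kolmogorov's inequality to $H\one_{3J}$, and note that $M(H\one_{(3J)^c})\lesssim H_J$ on $J$.)

The second is Bonami's inequality \cite{Bon}. If $Z$ is a polynomial of degree at most $D$ in independent random variables, each taking two values with equal probability, then $\Norm{Z}{4}\leq C_D\Norm{Z}{2}$. By H\"older's inequality, $\Norm{Z}{2}$ and $\Norm{Z}{\delta}$ are then comparable, so
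\begin{equation}\label{eq:Bonami}
 |\E Z|^\delta\leq C_{D,\delta}\,\E|Z|^\delta .
\end{equation}

We shall test operators on the following tuples of everywhere defined functions.

\begin{definition}
Let $f_0,\dots,f_m\in\Lc$ be scalar and vanish outside a cube $Q$. Put $H:=\sum_{i=0}^m|f_i|^{\rho_i}$. The tuple is \emph{$\rho$-separated in $Q$} if there is $l\in\{1,\dots,m\}$ such that $\ave{H}_J\leq1$ for every cube $J$ that meets both $\{f_0\neq0\}$ and $\{f_l\neq0\}$. We set
\[
 N_\rho(R):=\sup|Q|^{-\alpha-1/\delta}\Norm{f_0R\vec f}{\delta},
\]
with the supremum over all cubes $Q$ and all tuples that are $\rho$-separated in $Q$.
\end{definition}

A tuple $\vec w$ of scalar weights corresponds to a tuple $v_0:=w$, $v_j:=w_j^{-1}$ with $\prod_{i=0}^mv_i=1$. In these terms $[\vec w]_{\vec p}=\sup_Q\prod_{i=0}^m\ave{v_i}_{a_i,Q}$. If $q>\delta$ and the norms on the right are finite, H\"older's inequality gives
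\begin{equation}\label{eq:Holder}
 \Norm{f_0R\vec f}{\delta}\leq\Norm{R}{\vec p,\vec w}\prod_{i=0}^m\Norm{f_i/v_i}{p_i}.
\end{equation}

\begin{lemma}\label{lem:test}
Let $\vec p$ be admissible, $q>\delta$ and $\rho>r$. There is $K$, independent of $R$, such that
\[
 N_\rho(R)\leq\sup\{\Norm{R}{\vec p,\vec w}:\vec w\text{ scalar},\ [\vec w]_{\vec p}\leq K\}.
\]
\end{lemma}

\begin{proof}
Consider a tuple that is $\rho$-separated in $Q$. We may assume that $A:=\{f_0\neq0\}$ and $B:=\{f_l\neq0\}$ are nonempty, and then $\ave{H}_Q\leq1$. Put
\[
 U:=\max(1,MH),\qquad \Delta:=\dist(\cdot,A)+\dist(\cdot,B),\qquad\chi:=\frac{\dist(\cdot,A)}{\Delta},
\]
with $\chi:=0$ where $\Delta=0$.

Let $J$ be a cube, $x\in J$ and $t:=\Delta(x)/\ell(J)$. If $J'\supset J$, then any concentric dilate of $J'$ by a factor greater than $1+2t$ meets both $A$ and $B$. Therefore
\[
 U_J:=\max(1,H_J)\leq(1+2t)^d .
\]
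In particular, $U=1$ where $\Delta=0$. If $t>0$ and $y\in J$, then
\[
 |\chi(x)-\chi(y)|=\frac{|\dist(x,A)-\dist(y,A)+\chi(y)(\Delta(y)-\Delta(x))|}{\Delta(x)}\leq\frac3t .
\]
Hence the oscillation $\omega_J:=\sup_J\chi-\inf_J\chi$ satisfies $U_J^{\omega_J}\leq(1+2t)^{6d/t}\leq e^{12d}$. If $t=0$, then $U_J=1$, and the same bound holds.

Now let
\begin{equation}\label{eq:mu}
 \mu_i:=\max\Big(0,\frac1{\rho_i}-\frac1{p_i}\Big),\qquad\gamma:=\sum_{i=0}^m\mu_i .
\end{equation}
Since $\rho_i>r_i$, either $\mu_i=0$ or $\mu_ia_i<1$. Define
\[
 v_0:=U^{\mu_0-\gamma\chi},\qquad v_l:=U^{\mu_l-\gamma(1-\chi)},\qquad v_i:=U^{\mu_i}\quad(i\neq0,l).
\]
Their product is $1$. By \eqref{eq:CR}, we have $U\geq U_J\geq1$ on $J$ and $\ave{U^{\mu_i}}_{a_i,J}\lesssim U_J^{\mu_i}$. It follows that
\[
 \prod_{i=0}^m\ave{v_i}_{a_i,J}\lesssim U_J^{\gamma-\gamma\inf_J\chi-\gamma(1-\sup_J\chi)}=U_J^{\gamma\omega_J}\lesssim1 .
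\]
So the corresponding $\vec w$ satisfies $[\vec w]_{\vec p}\leq K$.

On $A$ we have $\chi=0$, and on $B$ either $\chi=1$ or $U=1$. Thus, for every $i$, we have $v_i=U^{\mu_i}\geq|f_i|^{\rho_i\mu_i}$ a.e.\ on $\{f_i\neq0\}$. On this set,
\begin{equation}\label{eq:pointwise}
 |f_i|/v_i\leq|f_i|^{\min(1,\rho_i/p_i)}.
\end{equation}
Since $\ave{H}_Q\leq1$, this gives $\Norm{f_i/v_i}{p_i}\leq|Q|^{1/p_i}$. Now apply \eqref{eq:Holder}.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $\rho>r$. Suppose that the unweighted norm $\Norm{R}{\vec p,\vec 1}$ is finite for some admissible $\vec p$ with $q>\delta$. Then $D_\rho(R)\lesssim N_\rho(R)$ for all sizes $n_j$, with a constant independent of $R$.
\end{lemma}

\begin{proof}
Let $N_\rho(R)<N<\infty$, and let the vector-valued functions $f_0,\dots,f_m\in\Lc$ vanish outside a cube $Q^0$. For a dyadic subcube $Q$ of $Q^0$, put
\[
 \Lambda(Q):=\Norm{\one_Qf_0R(\one_{3Q}\vec f)}{\delta}^\delta .
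\]
By the unweighted bound, $\Lambda(Q)\leq C_{R,f}|Q|^{1+\alpha\delta}$. We will find a finite family $\mathcal P$ of disjoint dyadic subcubes of $Q$, of total measure at most $|Q|/2$, such that
\begin{equation}\label{eq:step}
 \Lambda(Q)\leq\sum_{P\in\mathcal P}\Lambda(P)+CN^\delta|Q|^{1+\alpha\delta}\aave{f_0,\vec f}_{\rho,3Q}^\delta .
\end{equation}

This implies the lemma. Indeed, iterate \eqref{eq:step} starting from $Q^0$. The sum of $\Lambda$ over the $k$th generation is $O(2^{-k})$. The sets $Q\setminus\bigcup\mathcal P$ arising in the iteration are pairwise disjoint and have measure at least $|Q|/2$. Hence the error terms add up to at most $CN^\delta\int\M_\rho(f_0,\vec f)^\delta$.

\smallskip
\emph{Step 1: reduction to scalar functions.}
For $j\geq1$, equip the span of the components of $\one_{3Q}f_j$ with the norm $\ave{\cdot}_{\rho_j,3Q}$. By Auerbach's lemma it has a basis $(\varphi_{j,i})_i$ of unit vectors whose coordinate functionals have norm one. Write $\one_{3Q}f_j=\sum_i\varphi_{j,i}e_{j,i}$ with constant vectors $e_{j,i}$. For a multi-index $\iota$, let $\psi_\iota:=\one_Qf_0(e_{1,\iota_1}\otimes\dots\otimes e_{m,\iota_m})$. For measurable $E\subset3Q$ we then have
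\begin{equation}\label{eq:expand}
 \one_Qf_0R(\one_E\vec f)=\sum_\iota\psi_\iota R(\one_E\varphi_{1,\iota_1},\dots,\one_E\varphi_{m,\iota_m}).
\end{equation}
Applying the coordinate functionals in $y_m,\dots,y_1$ in turn, we find that $\ave{\psi_\iota}_{\rho_0,3Q}\leq\aave{f_0,\vec f}_{\rho,3Q}$. If the right side vanishes, so does $\Lambda(Q)$. Otherwise we rescale $f_0$ to make it equal to $1$.

\smallskip
\emph{Step 2: the cubes.}
The function $H:=\sum_\iota|\psi_\iota|^{\rho_0}+\sum_{j,i}|\varphi_{j,i}|^{\rho_j}$ has $\int H\lesssim|Q|$. Choose $L\lesssim1$ so that the open set $\Omega:=\{MH>L\}$ has measure at most $|Q|/2$. The maximal dyadic $P\subset Q$ with $9P\subset\Omega$ partition $Q\cap\Omega$, and
\begin{equation}\label{eq:Whitney}
 3\ell(P)\leq\dist(y,\Omega^c)\leq11\ell(P),\qquad y\in3P .
\end{equation}
Consequently, no point lies in more than $2\cdot3^d$ of the cubes $3P$. Since $\Lambda(Q)<\infty$, we can take a finite subfamily $\mathcal P$ such that the omitted cubes contribute at most $N^\delta|Q|^{1+\alpha\delta}$ to the integral defining $\Lambda(Q)$.

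Let $G:=(Q\setminus\Omega)\cup\bigcup\mathcal P$. Put $E_x:=3P$ for $x\in P\in\mathcal P$, and $E_x:=\emptyset$ for $x\in Q\setminus\Omega$. Then
\[
 \sum_{P\in\mathcal P}\Lambda(P)=\int_{G\times I}|f_0(x)R(\one_{E_x}\vec f)(x,h)|^\delta\,dx\,dh .
\]
We subtract \eqref{eq:expand} for $E=E_x$ from \eqref{eq:expand} for $E=3Q$, and expand $\one_{E_x}=1-\one_{E_x^c}$ in each argument. Since $|\cdot|^\delta$ is subadditive, \eqref{eq:step} reduces to
\begin{equation}\label{eq:off}
 \int_{G\times I}|\psi(x)R(\vec\varphi^{\,x})(x,h)|^\delta\,dx\,dh\lesssim N^\delta|Q|^{1+\alpha\delta}
\end{equation}
for each $\iota$ and each nonempty $\sigma\subset\{1,\dots,m\}$. Here $\psi=\psi_\iota$ and $\varphi_j=\varphi_{j,\iota_j}$, while $\varphi_j^x:=\one_{E_x^c}\varphi_j$ for $j\in\sigma$ and $\varphi_j^x:=\varphi_j$ otherwise.

\smallskip
\emph{Step 3: decoupling.}
Let $\xi_{j,P}$, for $j\in\sigma$ and $P\in\mathcal P$, be independent and uniformly distributed on $\{0,2\}$. Define
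\[
 \theta_j(y):=\prod_{P\in\mathcal P:\ y\in3P}\xi_{j,P}\quad(j\in\sigma),\qquad\theta_j:=1\quad(j\notin\sigma).
\]
Let $\eta$ be the indicator of the union of $Q\setminus\Omega$ and those $P\in\mathcal P$ for which $\xi_{j,P}=0$ for all $j\in\sigma$. By the bounded overlap, $\theta_j\lesssim1$, and
\[
 Z(x,h):=R(\theta_1\varphi_1,\dots,\theta_m\varphi_m)(x,h)
\]
is a polynomial in the $\xi_{j,P}$ of degree at most $2\cdot3^dm$.

Fix $x\in G$. The event $\eta(x)=1$ prescribes the values of at most $m$ variables, so it has probability at least $2^{-m}$. Conditionally on it, the $\theta_j$ are independent, and $\theta_j$ has mean $\one_{E_x^c}$ for $j\in\sigma$. So the conditional mean of $Z(x,h)$ is $R(\vec\varphi^{\,x})(x,h)$. By \eqref{eq:Bonami} in the remaining variables,
\[
 |R(\vec\varphi^{\,x})(x,h)|^\delta\lesssim\E\big(\eta(x)|Z(x,h)|^\delta\big).
\]

To obtain \eqref{eq:off}, it now suffices to check that a fixed small multiple of $(\eta\psi,\theta_1\varphi_1,\dots,\theta_m\varphi_m)$ is $\rho$-separated in $3Q$ for every outcome. Take $l\in\sigma$, and let a cube $J$ contain points $x,y$ with $\eta(x)=1$ and $\theta_l(y)\neq0$. If $x\notin\Omega$, then $\ave{H}_J\leq L$. Otherwise $x\in P$ with $\xi_{l,P}=0$. Then $y\notin3P$, so $\ell(J)\geq\ell(P)$. By \eqref{eq:Whitney}, $25J$ meets $\Omega^c$, and hence $\ave{H}_J\leq25^dL$. Since $\eta$ and the $\theta_j$ are uniformly bounded, this proves the separation.
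\end{proof}

We next prove the weighted estimate. The reduction to scalar reverse H\"older inequalities is a standard device; see \cite{Gol,KN}.

\begin{proof}[Proof of Proposition \ref{prop:weights}]
All $a_j$ are finite, and constants may depend on $K$. For $0\leq j\leq m$, let $1/c_j:=\sum_{0\leq i\leq m,\,i\neq j}1/a_i$. For a cube $Q$ and $j\geq1$, put $\beta_j(x):=\ave{W_j(x)W_j^{-1}}_{a_j,Q}$. Given nonzero row vectors $e_j$ and invertible matrices $A_j$, consider the scalar weights
\[
 u_j:=|e_jW_j^{-1}|\quad(j\geq1),\qquad u_0:=\prod_{j=1}^m|W_jA_j| .
\]
We claim that
\begin{equation}\label{eq:scalarAp}
 \ave{u_j}_{a_j,Q}\ave{u_j^{-1}}_{c_j,Q}\leq K,\qquad0\leq j\leq m .
\end{equation}

For $j\geq1$, we have $u_j(y)\leq u_j(x)|W_j(x)W_j(y)^{-1}|$, and hence $\ave{u_j}_{a_j,Q}\leq u_j(x)\beta_j(x)$. This implies $\ave{\beta_j^{-1}}_{a_j,Q}\leq1$. It also bounds the left side of \eqref{eq:scalarAp} by
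\[
 \ave{\beta_j}_{c_j,Q}\leq\ave{\beta_1\cdots\beta_m}_{a_0,Q}\prod_{i\neq0,j}\ave{\beta_i^{-1}}_{a_i,Q}\leq K .
\]
For $j=0$, we have $u_0(x)/u_0(y)\leq\prod_i|W_i(x)W_i(y)^{-1}|$. H\"older's inequality in $y$ gives $u_0(x)\ave{u_0^{-1}}_{c_0,Q}\leq\prod_i\beta_i(x)$, and \eqref{eq:scalarAp} follows again.

Thus $u_j^{a_j}$ is a classical $A_{1+a_j/c_j}$ weight with constant at most $K^{a_j}$. There is therefore $\lambda>1$ such that $\ave{u_j}_{\lambda a_j,Q}\lesssim\ave{u_j}_{a_j,Q}$, uniformly in $Q$ and in the vectors and matrices chosen.

Fix $Q$. Taking for $e_j$ the rows of $W_j(x)$, we get $\ave{W_j(x)W_j^{-1}}_{\lambda a_j,Q}\lesssim\beta_j(x)$. By John's theorem, there is an invertible $A_j$ such that the norms $\ave{eW_j^{-1}}_{a_j,Q}$ and $|eA_j|$ of a row vector $e$ are comparable. For this choice, $\beta_1\cdots\beta_m$ is comparable to $u_0$. Hence
\begin{equation}\label{eq:bump}
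 \Big\langle x\mapsto\prod_{j=1}^m\ave{W_j(x)W_j^{-1}}_{\lambda a_j,Q}\Big\rangle_{\lambda a_0,Q}
 \lesssim\ave{u_0}_{\lambda a_0,Q}\lesssim\ave{u_0}_{a_0,Q}\lesssim1 .
\end{equation}

Choose $\rho>r$ so close to $r$ that $1/t_j:=1/\rho_j-1/(\lambda a_j)>1/p_j$ for $0\leq j\leq m$. With $F_0:=|f_0W^{-1}|$ and $F_j:=|W_jf_j|$, we have
\[
 |f_0(x)(f_1(y_1)\otimes\dots\otimes f_m(y_m))|\leq F_0(x)\prod_{j=1}^m|W_j(x)W_j(y_j)^{-1}|F_j(y_j).
\]
H\"older's inequality and \eqref{eq:bump} yield $\M_\rho(f_0,\vec f)\lesssim\M_t(F_0,\vec F)$, and \eqref{eq:frac} gives the first assertion.

For the second, let $f_0$ be $g$ times the $i$th row of $W$, where $g\in\Lc$ is scalar and $gW$ is bounded. Then $F_0=|g|$, so
\[
 \Norm{g(WR\vec f)_i}{\delta}\lesssim D_\rho(R)\Norm{g}{p_0}\prod_{j=1}^m\Norm{W_jf_j}{p_j}.
\]
Take the supremum over such $g$ with $\Norm{g}{p_0}\leq1$, and sum over $i$.
\end{proof}

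\begin{proof}[Proof of Proposition \ref{prop:dom}]
(1) For $\delta<1/m$, this follows from Lemmas \ref{lem:test} and \ref{lem:dom}. By Proposition \ref{prop:weights}, (B) then holds at every interior $\vec p$. Fix an interior $\vec p$ with $q>1$. With this $\vec p$, the two lemmas apply to every $\delta\in(0,1]$.

\smallskip
(2) Let $\delta<1/m$ and $R_k:=S_kT$. Constants may now depend on $T$, but not on $k$.

\emph{Step 1: weighted bounds.}
For any admissible exponents, $q\leq a_0$ and $1/p_0\geq\sum_{j\geq1}1/a_j$. Hence $\ave{w}_{q,Q}\ave{w^{-1}}_{p_0,Q}\leq[\vec w]_{\vec p}$, which says that $w^q$ is a classical $A_{q/\delta}$ weight. Since $|S_ku|_*^\delta\leq|u|^\delta+M(|u|^\delta)$, Muckenhoupt's theorem gives
\[
 \Norm{w|S_ku|_*}{q}\leq C_K\Norm{wu}{q}\qquad\text{if }[\vec w]_{\vec p}\leq K .
\]
The left side tends to zero for continuous $u$ of compact support. By density and the uniform bound, it tends to zero uniformly on precompact subsets of $L^q_w$.

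Let $\vec p^{\,*}$ and $\vec w^*$ be the data of (C), and keep the interior $\vec p$ from part (1). Using Lemma \ref{lem:test} for the last assertion, we obtain
\begin{equation}\label{eq:three}
 \varepsilon_k:=\Norm{R_k}{\vec p^{\,*},\vec w^*}\to0,\qquad\sup_k\Norm{R_k}{\vec p,\vec1}<\infty,\qquad\sup_kN_{\tilde\rho}(R_k)<\infty
\end{equation}
for every $\tilde\rho>r$.

\emph{Step 2: bounded functions.}
We show that
\[
 L_k:=\sup_Q\ \sup_{|f_0|,\dots,|f_m|\leq\one_Q}|Q|^{-\alpha-1/\delta}\Norm{f_0R_k\vec f}{\delta}\to0,
\]
where the $f_i$ are scalar. Let $v_0,\dots,v_m$ correspond to $\vec w^*$, and fix $Q$. Multiplying the $w_j^*$ by constants does not change $\varepsilon_k$. We may therefore assume that $\ave{v_j}_{a_j^*,Q}=1$ for $j\geq1$, and then $\ave{v_0}_{a_0^*,Q}\leq[\vec w^*]_{\vec p^{\,*}}$.

By Chebyshev's inequality, the set $E:=\{x\in Q:\max_iv_i(x)>t\}$ has $|E|\leq\tau(t)|Q|$, where $\tau$ is independent of $Q$ and $\tau(t)\to0$ as $t\to\infty$. On $Q\setminus E$ we have $1/v_i\leq t^m$, because $\prod_iv_i=1$.

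Split each $f_i$ into its parts on $E$ and on $Q\setminus E$. To the term in which all entries live on $Q\setminus E$, apply \eqref{eq:Holder} with $\vec p^{\,*}$ and $\vec w^*$. To the other terms, apply it with $\vec p$ and no weights. This gives
\[
 L_k\lesssim t^{m(m+1)}\varepsilon_k+\max_{0\leq i\leq m}\tau(t)^{1/p_i}.
\]
All $p_i$ are finite, so we may let $k\to\infty$ and then $t\to\infty$.

\emph{Step 3: separated tuples.}
Choose $r<\tilde\rho<\rho$ and $t\geq1$. Split each entry of a $\rho$-separated tuple into its parts on $\{|f_i|\leq t\}$ and on $\{|f_i|>t\}$. The term consisting only of the first parts is controlled by $t^{m+1}L_k$.

Every other term contains some entry $f_i\one_{\{|f_i|>t\}}$, and
\[
 \big(t^{\rho_i/\tilde\rho_i-1}|f_i|\one_{\{|f_i|>t\}}\big)^{\tilde\rho_i}\leq|f_i|^{\rho_i}.
\]
For the remaining entries we use $|f_j|^{\tilde\rho_j}\leq1+|f_j|^{\rho_j}$. So this tuple becomes $\tilde\rho$-separated once its $i$th entry is multiplied by $t^{\rho_i/\tilde\rho_i-1}$ and all entries by a small constant. Therefore
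\[
 N_\rho(R_k)\lesssim t^{m+1}L_k+N_{\tilde\rho}(R_k)\max_it^{1-\rho_i/\tilde\rho_i}.
\]
By \eqref{eq:three} and Step 2, $N_\rho(R_k)\to0$. Lemma \ref{lem:dom} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extremal}]
Every cube lies in a cube of comparable size from one of $3^d$ dyadic lattices. By monotone convergence, there is a finite family $\mathcal F$ in one lattice such that
\[
 A\lesssim\Big\|\max_{Q\in\mathcal F}\one_Q\,\gamma_Q\ave{f_0}_{\rho_0,Q}\Big\|_\delta,\qquad \gamma_Q:=|Q|^\alpha\prod_{j=1}^m\ave{f_j}_{\rho_j,Q},
\]
and all the averages involved are positive.

We select a subfamily $\mathcal S$, beginning with the maximal cubes of $\mathcal F$. Inside a selected cube $Q$, select the maximal $P\in\mathcal F$ such that $\ave{f_j^{\rho_j}}_P>2(m+1)\ave{f_j^{\rho_j}}_Q$ for some $j\in\{0,\dots,m\}$. These cover at most half of $Q$. Comparing each cube of $\mathcal F$ with the smallest selected cube containing it, we obtain
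\begin{equation}\label{eq:sparse}
 A^\delta\lesssim\sum_{Q\in\mathcal S}|Q|\gamma_Q^\delta\ave{f_0}_{\rho_0,Q}^\delta .
\end{equation}

For $Q\in\mathcal S$, let $\kappa_Q:=\sum_{P\in\mathcal S,\,P\subset Q}\one_P$. Since $|\{\kappa_Q>i\}|\leq2^{-i}|Q|$, we have $\ave{\kappa_Q}_{t,Q}\leq C_t$ for all $t<\infty$. Moreover, $\sum_{Q\ni x}\kappa_Q(x)^{-2}\leq2$, because these values $\kappa_Q(x)$ are distinct positive integers. Define
\[
 h_{0,Q}:=\one_Q\Big(\frac{f_0}{\ave{f_0}_{\rho_0,Q}}\Big)^{\rho_0/\delta-1},\qquad
 h_{j,Q}:=\one_Q\Big(\frac{f_j}{\ave{f_j}_{\rho_j,Q}}\Big)^{\rho_j-1}\quad(j\geq1).
\]
H\"older's inequality gives $\ave{gh_{0,Q}}_{\delta,Q}\leq\ave{g}_{\rho_0,Q}$ and $|\ave{gh_{j,Q}}_Q|\leq\ave{g}_{\rho_j,Q}$, with equality for $g=f_0$ and $g=f_j$, respectively. Our operator is
\[
 T\vec g:=\sum_{Q\in\mathcal S}|Q|^\alpha\Big(\prod_{j=1}^m\ave{g_jh_{j,Q}}_Q\Big)h_{0,Q}\,\kappa_Q^{2/\delta}.
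\]

Since $\ave{g_0\kappa_Q^{2/\delta}}_{\rho_0,Q}\lesssim\ave{g_0}_{\tilde\rho_0,Q}$, we have
\[
 \Norm{g_0T\vec g}{\delta}^\delta\lesssim\sum_{Q\in\mathcal S}|Q|\inf_Q\M_{\tilde\rho}(g_0,\vec g)^\delta\leq2\Norm{\M_{\tilde\rho}(g_0,\vec g)}{\delta}^\delta .
\]
In the other direction,
\[
 \sum_{Q\in\mathcal S}(\gamma_Qh_{0,Q})^\delta\leq2\max_{Q\in\mathcal S}\kappa_Q^2(\gamma_Qh_{0,Q})^\delta\leq2(T\vec f)^\delta .
\]
Multiply by $f_0^\delta$, integrate, and use \eqref{eq:sparse}.
\end{proof}

It remains to remove the function $\Phi$ when $m=1$.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $\delta=1/2$. By Lemma \ref{lem:dom} and Proposition \ref{prop:weights}, it suffices to prove that $N_\rho(T)<\infty$ for each $\rho>r$. Let $\mu_0$ and $\mu_1$ be as in \eqref{eq:mu}, where $p_1=p\leq q<\infty$.

Let $\mathcal E$ be the closure of the nonnegative functions in $\Lc$ with respect to the norm $\|F\|:=\sup_{k\geq0}\ave{F}_{1,Q_k}$. It is a complete metric space of locally integrable functions. For $F\in\mathcal E$,
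\begin{equation}\label{eq:lower}
 MF(x)\gtrsim\|F\|(1+|x|)^{-d}.
\end{equation}
Every cube containing $Q_k$ lies in some $Q_i$ of comparable size. So \eqref{eq:CR} gives, for any $F$ of finite norm,
\begin{equation}\label{eq:upper}
 \ave{MF}_{\theta,Q_k}\lesssim\|F\|\qquad(0<\theta<1).
\end{equation}
For $F=(F_0,F_1)\in(\mathcal E\setminus\{0\})^2$, put
\[
 w_F:=(MF_0)^{\mu_0}(MF_1)^{-\mu_1},\qquad\Psi(F):=\Norm{T}{p,w_F}.
\]
By \eqref{eq:CR}, $[w_F]_p<\infty$. Hence $\Psi(F)<\infty$ by hypothesis.

We claim that $\Psi$ is lower semicontinuous. Let $F^n\to F$ and $\Psi(F^n)\leq C$. By \eqref{eq:upper} applied to the differences, $w_{F^n}\to w_F$ a.e.\ along a subsequence. Since $p\leq a_0$, we have $\mu_0p<1$. Thus \eqref{eq:lower} and \eqref{eq:upper} show that the $w_{F^n}$ are bounded in $L^t(Q_k)$ for some $t>p$ and each $k$. By Vitali's theorem, $\Norm{w_{F^n}f}{p}\to\Norm{w_Ff}{p}$ along the subsequence, for every $f\in\Lc$. Fatou's lemma then gives $\Psi(F)\leq C$.

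By Baire's theorem, $\Psi$ is bounded on some nonempty open set. This set contains a pair $G$ of functions in $\Lc$. So there is $\varepsilon>0$ such that $\Psi(G+\varepsilon F)\leq C$ whenever $\|F_0\|=\|F_1\|=1$. For such $F$, \eqref{eq:lower} yields
\[
 MG_i(x)\leq C_G(1+|x|)^{-d}\lesssim C_G\,MF_i(x).
\]
Hence $M(G_i+\varepsilon F_i)$ is comparable to $MF_i$, and $w_{G+\varepsilon F}$ to $w_F$, uniformly in $F$. Since $\Psi$ is unchanged when $F_0$ or $F_1$ is multiplied by a positive constant, $\Psi$ is bounded everywhere.

Finally, let $(f_0,f_1)$ be $\rho$-separated, with neither function zero a.e., and take $F_i:=|f_i|^{\rho_i}$. Then $MF_0\leq1$ on $\{f_1\neq0\}$ and $MF_1\leq1$ on $\{f_0\neq0\}$. So \eqref{eq:pointwise} holds with $v_0=w_F$ and $v_1=1/w_F$, and \eqref{eq:Holder} gives $N_\rho(T)\leq\sup\Psi<\infty$.
\end{proof}

\section{Commutators of fractional integrals}\label{sec:frac}

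In the applications, $b$ belongs to $\CMO(\R^d)$, the closure of $C_c^\infty(\R^d)$ in $\BMO(\R^d)$, and $[b,T]f:=bTf-T(bf)$. In each case (B) and (C) are already known, so Theorem \ref{thm:spaces} and Corollary \ref{cor:examples} apply as well. We state the conclusions for matrix weights.

For $0<\beta<d$, let $I_\beta f(x):=\int|x-y|^{\beta-d}f(y)\,dy$.

\begin{corollary}
Let $b\in\CMO(\R^d)$, $1<p<q<\infty$ and $1/p-1/q=\beta/d$. Then $[b,I_\beta]:L^p_W\to L^q_W$ is compact for every matrix weight with
\[
 \sup_Q\big\langle x\mapsto\ave{W(x)W^{-1}}_{p',Q}\big\rangle_{q,Q}<\infty .
\]
\end{corollary}

\begin{proof}
Take $m=1$, $(r_1,s)=(1,\infty)$ and $\alpha=\beta/d$. The commutator is bounded from $L^p_w$ to $L^q_w$ for all scalar $w\in A_{p,q}$ \cite{ST}, and compact from $L^p$ to $L^q$ \cite{Wang}. Apply Theorems \ref{thm:uniform} and \ref{thm:matrix}.
\end{proof}

The same proof covers the fractional integrals with Dini kernels in \cite[Section 4]{HLII}, where both scalar hypotheses are recorded.

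\section{Commutators of Bochner--Riesz operators}

Let $B^\kappa$ be the Fourier multiplier on $\R^2$ with symbol $(1-|\xi|^2)_+^\kappa$.

\begin{corollary}
Let $b\in\CMO(\R^2)$, $0<\kappa<\frac12$, $m=1$, $\alpha=0$, and
\[
 r_1=\frac4{1+6\kappa}<p<s=\frac4{1-2\kappa}.
\]
Then $[b,B^\kappa]$ is compact on $L^p_W$ for every matrix weight with $[W]_p<\infty$.
\end{corollary}

\begin{proof}
By \cite[Section 5]{HLII}, the commutator is bounded on $L^p_w$ whenever $w^p\in A_{p/r_1}\cap RH_{(s/p)'}$. By \cite{BCH}, it is compact on $L^p(\R^2)$ for $4/(3+2\kappa)<p<s$, and this range contains $(r_1,s)$. Apply Theorems \ref{thm:uniform} and \ref{thm:matrix}.
\end{proof}

\section{Commutators of bilinear singular integrals}\label{sec:bil}

For a bilinear Calder\'on--Zygmund operator $T$ in the sense of \cite{LOPTT}, let $[b,T]_1(f_1,f_2):=bT(f_1,f_2)-T(bf_1,f_2)$.

\begin{corollary}
Let $m=2$, $r_1=r_2=1$, $s=\infty$, $\alpha=0$ and $b\in\CMO(\R^d)$. Then
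\[
 [b,T]_1:L^{p_1}_{W_1}\times L^{p_2}_{W_2}\to L^q_{W_1\otimes W_2}
\]
is compact for all $p_1,p_2\in(1,\infty)$ and all matrix weights $\vec W\in A_{\vec p}$. This includes the range $\frac12<q<1$.
\end{corollary}

\begin{proof}
The bounds (B) for scalar $A_{\vec p}$ weights are proved in \cite{LOPTT}; see \cite{BMMST} for the dependence on the characteristic. Compactness from $L^4\times L^4$ to $L^2$ is proved in \cite{BeTo}. Apply Theorem \ref{thm:matrix}.
\end{proof}

\end{document}
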